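\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Exc}{\mathrm{Exc}\,}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{thmct}{Theorem (Chenevier--Ta\"ibi)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unimodular lattices of rank $29$, vectors of norm $4$\\ and exceptional vectors}
\author{Claude}
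\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chenevier and Ta\"ibi have classified by computer the unimodular lattices of
rank $29$. We reduce this classification to a single deterministic enumeration,
valid up to rank $31$, which counts the classes without the
Smith--Minkowski--Siegel mass formula, King's tables, a search among neighbors
or an isometry invariant. We have not run this enumeration, so we do not obtain
a new proof of the value of the class number, nor of the sharpness of the
$\BV$ invariant. We do give a complete proof, in a few lines, of their unique
orbit theorem for exceptional vectors.
\end{abstract}

\section{Introduction}

\subsection{Classifying unimodular lattices by induction on the rank}

For $n\geq 0$, let $\X_n$ be the finite set of isometry classes of positive
definite integral lattices of rank $n$ and determinant $1$, and let
$\I_n=\Z^n$. The work of Mordell, Ko, Witt, Kneser, Niemeier, Conway--Sloane
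and Borcherds describes $\X_n$ up to $n=25$ (see \cite{CS}). Chenevier
\cite{Che} settled the ranks $26$ and $27$, and Allombert and Chenevier
\cite{AC} found $|\X_{28}|=374\,062$. The next case is the main theorem of
\cite{CT}; the invariant $\BV$ is recalled in Sect.~\ref{sect:prelim}.

\begin{thmct}
We have $|\X_{29}|=38\,966\,352$, the invariant $\BV$ is injective on
$\X_{29}$, and the Gram matrices accompanying {\rm \cite{CT}} represent all
the classes.
\end{thmct}

In \cite{CT}, the lattices with two orthogonal roots are built from
$\X_{27}$. Those with root system $\emptyset$, ${\bf A}_1$ or ${\bf A}_2$ are
found by a search among the neighbors of $\I_{29}$, guided by King's masses
\cite{King}. Duplicates are removed with $\BV$, and the mass formula shows
that nothing was lost. The shortest proof known to us is the a posteriori
check of \cite[\S 4]{CT}, which starts from the finished list, computes every
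invariant and every isometry group, and compares with the mass formula.

We shall use one construction for all root systems. Let $L$ be a unimodular
lattice of rank $n-1$, and let $e\in L$ satisfy $e\cdot e\equiv 3 \bmod 4$, a
condition on the class $\bar e\in L/2L$. Adjoin a unit vector $\varepsilon$
orthogonal to $L$ and set
\begin{equation}\label{eq:defU}
\MM(L,e)=\{y\in L \mid y\cdot e \text{ is even}\},\qquad
\UU(L,e)=\MM(L,e)\oplus \Z\,\frac{e+\varepsilon}{2}.
\end{equation}
We will see that $\UU(L,e)$ is unimodular and contains the vector
$2\varepsilon$, of norm $4$.

Write $\rr_i(U)$ for the number of vectors of norm $i$ in a lattice $U$. If
$\rr_1(U)=0$, let ${\rm S}(U)$ be the set of sums of two orthogonal roots of
$U$ when there are such sums, and the set of all vectors of norm $4$ otherwise.
Let ${\rm o}(U)$ be the number of orbits of $\OO(U)$ on ${\rm S}(U)$. We call
$(L,\bar e)$ {\it admissible} if $U=\UU(L,e)$ satisfies $\rr_1(U)=0$ and
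$2\varepsilon\in{\rm S}(U)$. Finally, let ${\rm c}(L)$ be the number of
$\bar e\in L/2L$ with $e\cdot e\equiv 3\bmod 4$.

\begin{thmintro}\label{thm:A}
Assume $1\leq n\leq 31$.
\begin{itemize}
\item[(i)] Any unimodular lattice of rank $n$ is isometric either to some
$\I_1\perp L$, or to $\UU(L,e)$ for some admissible pair $(L,\bar e)$.
\item[(ii)] Summing over the isomorphism classes of admissible pairs with $L$
of rank $n-1$, we have
\begin{equation}\label{eq:count}
|\X_n|=|\X_{n-1}|+\sum_{(L,\bar e)}\frac{1}{{\rm o}(\UU(L,e))}.
\end{equation}
\item[(iii)] A subset $Y\subset \X_n$ containing all the classes
$\I_1\perp L$ equals $\X_n$ if, and only if,
\begin{equation}\label{eq:crit}
\sum_{U\in Y}\frac{\rr_4(U)-\rr_1(U)}{|\OO(U)|}
=2\sum_{L\in \X_{n-1}}\frac{{\rm c}(L)}{|\OO(L)|}.
\end{equation}
\end{itemize}
\end{thmintro}

Part (i) replaces the neighbor search and King's tables. Part (ii) gives the
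class number without comparing any two lattices. Part (iii) replaces the mass
formula, in the a posteriori check, by a double count. The only non-elementary
input is Hecke's description of theta series.

\medskip\noindent
{\bf What is not proved here.} Theorem~\ref{thm:A} falls short of a new proof
of the Chenevier--Ta\"ibi theorem. The number $38\,966\,352$, the injectivity
of $\BV$ and the assertion on Gram matrices still require a large computation,
specified in Sect.~\ref{sect:29}, which we have not performed. For these
statements \cite{CT} remains the only proof we know. We also do not claim that
our enumeration is faster than theirs.

\medskip
The idea behind \eqref{eq:defU} is old: $\UU(L,e)$ is a $2$-neighbor of
$L\perp \I_1$ in the sense of Kneser \cite{Kne}. For even $U$, the passage from
a vector of norm $4$ to a unimodular lattice of smaller rank is used in
\cite[Ch.~16]{CS}, and the construction of \cite[\S 3]{CT} is the case where
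$2\varepsilon$ is a sum of two orthogonal roots. Self-dual codes are classified
by analogous recursions \cite{HM,AGKSS}. The restriction to an invariant subset
${\rm S}(U)$ follows McKay \cite{McK} and the ``relevant pairs'' of \cite{CT}.
What we add is the observation that this recursion reaches every lattice in our
range (Proposition~\ref{prop:norm4}), and so proves its own completeness.

\subsection{The unique orbit property}

Let $L$ be a unimodular lattice and $\Exc L$ the set of its characteristic
vectors of norm $<8$. After Bacher and Venkov \cite{BaV}, $L$ is {\it
exceptional} when this set is nonempty. Part (i) below is the one theorem in
the introduction of \cite{CT} that does not depend on a computer.

\begin{thmintro}\label{thm:B}
Let $L$ be an exceptional unimodular lattice of rank $n\geq 1$, and write
$n\equiv r\bmod 8$ with $0\leq r\leq 7$.
\begin{itemize}
\item[(i)] If $r\leq 5$, then $\Exc L$ is a single $\OO(L)$-orbit.
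\item[(ii)] If $r\leq 5$ and $\rr_1(L)=0$, it is a single orbit under the group
generated by $-1$ and the Weyl group, and $|\Exc L|\leq 2n$.
\item[(iii)] If $r=6$, it consists of at most two $\OO(L)$-orbits.
\end{itemize}
\end{thmintro}

Parts (i) and (ii) are due to Chenevier and Ta\"ibi, who rely on
\cite[\S 9]{Che} for $r\leq 4$. For $r=5$, the case of rank $29$, they glue
${\rm A}_3$ to the even part of $L$, develop a theory of fertile weights, and
use the classification of embeddings of ${\rm A}_3$ in root lattices
\cite[\S\S 5--6]{CT}. A finer form of (iii) is announced without proof in
\cite[Remark 6.11]{CT}.

Our proof stays inside $L$. The half-sum and half-difference of two elements of
$\Exc L$ are lattice vectors whose norms add up to $r$. For $r\leq 5$, one of
them is short enough to define a reflection of $L$. Considering these vectors
is a classical device (see \cite[\S 5.5]{Bor} and \cite{CS2}), but we have not
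seen it applied to this theorem. The same idea proves the other unique orbit
statements of \cite[\S 7.2]{CT}.

\section{Preliminaries on lattices}\label{sect:prelim}

Lattices are integral and positive definite. The {\it norm} of $x$ is
$x\cdot x$, a {\it root} is a vector of norm $2$, and $L^\sharp$ is the dual of
$L$. We write ${\rm s}_a$ for the orthogonal reflection in a nonzero vector
$a$. We use the following standard facts, and no result of \cite{CT}.

\begin{itemize}
\item[(F1)] The vectors of norm $1$ of a lattice span an orthogonal summand
$\I_m$. Hence $L\mapsto \I_1\perp L$ is a bijection from $\X_{n-1}$ onto the
set of $U\in\X_n$ with $\rr_1(U)>0$.

\item[(F2)] If $a\in L$ has norm $1$ or $2$, then ${\rm s}_a\in\OO(L)$. If
$x\neq x'$ have the same norm, then ${\rm s}_{x-x'}(x)=x'$.

\item[(F3)] The roots of a lattice form a root system of type ADE. If no two of
them are orthogonal, it is $\emptyset$, ${\bf A}_1$ or ${\bf A}_2$.

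\item[(F4)] In a unimodular lattice $L$ of rank $n$, the {\it characteristic
vectors}, that is the $\xi\in L$ with $\xi\cdot x\equiv x\cdot x\bmod 2$ for
all $x\in L$, form a coset of $2L$ and have norm $\equiv n\bmod 8$
\cite[Ch.~V]{Se}.

\item[(F5)] (Hecke, see \cite[Ch.~7, Thm.~7]{CS}) Set
$\theta=\sum_{m\in\Z}q^{m^2}$ and
$\Delta=q\prod_{m\geq1}(1-q^{2m-1})^8(1-q^{4m})^8$. If $U$ is unimodular of
rank $n$, then $\Theta_U=\sum_{x\in U}q^{x\cdot x}$ is a linear combination of
the $\theta^{n-8j}\Delta^j$ with $0\leq j\leq n/8$.
\end{itemize}

Let $A$ be the matrix indexed by the pairs $\pm x$ of nonzero vectors of norm
$\leq 3$ in $L$, with entry $1$ where the inner product is odd and $0$
elsewhere. Regard each column of $A^2$ as a multiset of integers. The invariant
$\BV(L)$ of \cite[\S 3]{AC} is the multiset of these columns. We only need that
it depends on the isometry class of $L$ alone.

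\section{Unimodular lattices having a vector of norm $4$}\label{sect:four}

\begin{prop}\label{prop:equiv}
For $n\geq 1$, the following groupoids are equivalent:
\begin{itemize}
\item[(i)] pairs $(U,\{\pm v\})$, with $U$ unimodular of rank $n$ and $v\in U$
primitive of norm $4$;
\item[(ii)] pairs $(L,\bar e)$, with $L$ unimodular of rank $n-1$ and
$\bar e\in L/2L$ such that $e\cdot e\equiv 3\bmod 4$.
\end{itemize}
For any lift $e$ of $\bar e$, the pair $(L,\bar e)$ corresponds to
$(\UU(L,e),\{\pm 2\varepsilon\})$.
\end{prop}

\begin{proof}
Start with $(U,\{\pm v\})$, and set $M=U\cap v^\perp$ and $\varepsilon=v/2$.
As $v$ is primitive and $U$ is unimodular, there is $w\in U$ with $w\cdot v=1$.
Then $U=M\oplus\Z w$, and $w=(e+\varepsilon)/2$ for some $e\in v^\perp$. The
distance from $w$ to $v^\perp$ is $1/2$, so $\det M=4$. We have
\[
e\cdot e=4\,w\cdot w-1,\qquad e\cdot y=2\,w\cdot y\quad(y\in M),\qquad
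2e=4w-v\in M.
\]
The first two relations show that $L=M+\Z e$ is integral and that $e\notin M$.
By the third, $M$ has index $2$ in $L$. So $L$ is unimodular, $M=\MM(L,e)$ and
$U=\UU(L,e)$. Another choice of $w$ changes $e$ by an element of $2M$, and
replacing $(v,w)$ by $(-v,-w)$ changes $e$ into $-e$. Thus
$(U,\{\pm v\})\mapsto(L,\bar e)$ is a well-defined functor, acting on
isometries by restriction to $v^\perp$.

Conversely, fix $(L,e)$ and set $M=\MM(L,e)$ and $w=(e+\varepsilon)/2$. As
$e\cdot e$ is odd, $M$ has index $2$ in $L=M+\Z e$. We have $w\cdot w\in\Z$ and
$w\cdot M\subset\Z$, so $\UU(L,e)$ is integral, of determinant
$\frac14\det M=1$. It contains $v=2\varepsilon=4w-2e$, which is primitive since
$v\cdot w=1$. The functor sends $(\UU(L,e),\{\pm v\})$ to $(L,\bar e)$, and so
is essentially surjective.

Finally, let $g:(L,\bar e)\to(L',\bar e')$ be an isomorphism between the images
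of $(U,\{\pm v\})$ and $(U',\{\pm v'\})$. It maps $M$ onto $M'$. It has exactly
two isometric extensions $g_\pm:U\otimes\R\to U'\otimes\R$, given by
$g_\pm(\varepsilon)=\pm\varepsilon'$. We have $g_\pm(U)=U'$ if, and only if,
\[
g_\pm(w)\mp w'=\tfrac12\,(g(e)\mp e')
\]
belongs to $M'$. These two vectors lie in $L'$ and differ by $e'\notin M'$, so
exactly one of them lies in $M'$. The functor is therefore fully faithful.
\end{proof}

\begin{prop}\label{prop:norm4}
A unimodular lattice $U$ of rank $1\leq n\leq 31$ has a vector of norm $1$ or a
vector of norm $4$.
\end{prop}

\begin{proof}
Write $\rr_i=\rr_i(U)$ and $t=\Delta/\theta^8$. From
$\Delta=q-8q^2+28q^3-64q^4+\cdots$ and
$\theta^8=1+16q+112q^2+448q^3+\cdots$ we get, modulo $q^5$,
\[
t\equiv q-24q^2+300q^3-2624q^4,\quad t^2\equiv q^2-48q^3+1176q^4,\quad
t^3\equiv q^3-72q^4.
\]
Hence the linear form
$\lambda(\sum f_iq^i)=f_4+72f_3+2280f_2+35744f_1$ vanishes on $1$, $t$, $t^2$
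and $t^3$. By (F5), it vanishes on $\Theta_U\,\theta^{-n}$. The coefficients of
$q,q^2,q^3,q^4$ in $\theta^{-n}$ are
\[
-2n,\quad 2n(n+1),\quad -\tfrac43n(n+1)(n+2),\quad
\tfrac23n(n+1)(n+2)(n+3)-2n.
\]
When $\rr_1=0$, the relation $\lambda(\Theta_U\,\theta^{-n})=0$ thus reads
\begin{equation}\label{eq:r4}
\rr_4+(72-2n)\,\rr_3+\bigl(2280-2n(71-n)\bigr)\,\rr_2=nP(n),
\end{equation}
where
\[
P(n)=71490-4560(n+1)+96(n+1)(n+2)-\tfrac23(n+1)(n+2)(n+3).
\]
As $P(n-1)-P(n)=2(n-46)(n-47)+48>0$, we have $P(n)\geq P(31)=3010$.

Assume now $\rr_1=\rr_4=0$. Then $n\geq 8$, since otherwise
$\Theta_U=\theta^n$ by (F5). The sum of two orthogonal roots has norm $4$, so
$\rr_2\leq 6$ by (F3). If $x\neq\pm y$ have norm $3$, then $|x\cdot y|\leq 2$,
and $x\cdot y=\pm1$ is excluded because $x\mp y$ would have norm $4$. Choose
one vector in each pair $\pm x$ of norm $3$. Their Gram matrix is the identity
modulo $2$, so they are linearly independent and $\rr_3\leq 2n$. Now
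\eqref{eq:r4} gives $3010\,n\leq 144\,n+13680$, which is false for $n\geq 8$.
\end{proof}

\begin{remark}
As a check on the constants, $24\,P(24)=196\,560$ is the number of minimal
vectors of the Leech lattice, and \eqref{eq:r4} gives $\rr_4=2160$ for
${\rm E}_8$. For $n=29$, keeping the term in $\rr_1$, the same calculation
gives
\begin{equation}\label{eq:r429}
\rr_4=119\,770+7176\,\rr_1+156\,\rr_2-14\,\rr_3.
\end{equation}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $U$ be unimodular of rank $n$ with $\rr_1(U)=0$. Its vectors of norm $4$
are primitive, and ${\rm S}(U)\neq\emptyset$ by Proposition~\ref{prop:norm4}.
By Proposition~\ref{prop:equiv}, the isomorphism classes of admissible pairs
$(L,\bar e)$ with $\UU(L,e)\simeq U$ correspond bijectively to the
$\OO(U)$-orbits of pairs $\{\pm v\}\subset{\rm S}(U)$. As $-1\in\OO(U)$, there
are ${\rm o}(U)\geq 1$ of them. So $U$ occurs in the sum \eqref{eq:count}, with
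total contribution $1$. Together with (F1), this proves (i) and (ii).

The mass of a groupoid is the sum of $1/|{\rm Aut}|$ over its isomorphism
classes. A lattice $U$ has $\rr_4(U)-\rr_1(U)$ primitive vectors of norm $4$.
By the orbit-stabilizer formula, the two sides of \eqref{eq:crit} for $Y=\X_n$
are twice the masses of the two groupoids of Proposition~\ref{prop:equiv}, so
they are equal. For $Y$ as in (iii), any $U\in\X_n\smallsetminus Y$ has
$\rr_1(U)=0$ and hence $\rr_4(U)>0$. Omitting it makes the left-hand side
strictly smaller.
\end{proof}

\section{An application: reducing the case of rank $29$ to one enumeration}
\label{sect:29}

We first make admissibility explicit.

\begin{lemma}\label{lem:adm}
A pair $(L,\bar e)$ with $e\cdot e\equiv3\bmod 4$ is admissible if, and only
if:
\begin{itemize}
\item[(a)] $\MM(L,e)$ has no vector of norm $1$ and $e+2L$ has no vector of
norm $3$; and
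\item[(b)] either $\rr_1(L)>0$, or $\UU(L,e)$ has root system $\emptyset$,
${\bf A}_1$ or ${\bf A}_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $M=\MM(L,e)$. The vectors of $U=\UU(L,e)$ are the $y+k\varepsilon/2$ with
$k\in\Z$ and $y\in M+ke/2$, of norm $y\cdot y+k^2/4$. For $k=\pm1$, the vector
$2y$ runs over $(e+2M)\sqcup(-e+2M)=e+2L$. For $k=\pm2$, the vector $y$ runs
over $L\smallsetminus M$, and is nonzero. So (a) means $\rr_1(U)=0$. Next,
$2\varepsilon$ is a sum of two orthogonal roots exactly when some root has
$k=2$, that is, when $L\smallsetminus M$ has a vector of norm $1$. Under (a),
this means $\rr_1(L)>0$. We conclude by (F3).
\end{proof}

\begin{example}
Let us run the induction by hand for $n\leq 12$. By (a), $e$ has odd inner
product with each vector of norm $1$ of $L$. For $L=\I_m$ we may thus take
$e=(1,\dots,1)$, with $m=7$ or $11$, and we obtain ${\rm E}_8$ and
${\rm D}_{12}^+$. For $L={\rm E}_8\perp\I_k$ with $k\leq3$ we may take
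$e=(f,1,\dots,1)$, where $f$ has norm $0$, $2$ or $4$ according to the three
orbits of $\OO({\rm E}_8)$ on ${\rm E}_8/2{\rm E}_8$. By (a), only $f\cdot f=4$
and $k=3$ remains. So there is one admissible pair for $n=8$, there are two for
$n=12$, and none otherwise. The isometries of ${\rm D}_{12}^+$ are signed
permutations, so $(2,0^{11})$ and $(1^4,0^8)$ are inequivalent elements of
${\rm S}({\rm D}_{12}^+)$. Both pairs for $n=12$ therefore give this lattice.
We recover $|\X_n|=1$ for $n\leq7$, $|\X_n|=2$ for $8\leq n\leq 11$, and
$|\X_{12}|=2+\frac12+\frac12=3$.
\end{example}

\begin{cor}\label{cor:algo}
Let $1\leq n\leq31$. For each $L$ in a list of representatives of $\X_{n-1}$,
do the following.
\begin{itemize}
\item[{\sf A1.}] Choose representatives of the $\OO(L)$-orbits of classes
$\bar e\in L/2L$ with $e\cdot e\equiv 3\bmod 4$, and keep those satisfying
{\rm (a)} and {\rm (b)}.
\item[{\sf A2.}] For each of them, compute ${\rm o}(\UU(L,e))$.
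\item[{\sf A3.}] Compute $\BV$ for these $\UU(L,e)$ and for $\I_1\perp L$.
\end{itemize}
Let $h_n$ be the right-hand side of \eqref{eq:count}, and $b_n$ the number of
distinct values found in {\sf A3}. Then $b_n\leq h_n=|\X_n|$. Equality holds
if, and only if, $\BV$ is injective on $\X_n$. In that case, one lattice for
each value gives a list of representatives of $\X_n$.
\end{cor}

\begin{proof}
We have $h_n=|\X_n|$ by Theorem~\ref{thm:A} (ii), and $b_n=|\BV(\X_n)|$ by
Theorem~\ref{thm:A} (i).
\end{proof}

All these steps are effective, by the algorithms of Fincke--Pohst \cite{FP} and
Plesken--Souvignier \cite{PS}. The first two assertions of the
Chenevier--Ta\"ibi theorem are thus equivalent to
\begin{equation}\label{eq:todo}
h_{29}=b_{29}=38\,966\,352.
\end{equation}
The third then amounts to checking that the published matrices define
unimodular lattices of rank $29$ and realize all $b_{29}$ values. This is the
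computation that we have not carried out.

\begin{remark}
The results of \cite{CT} bound its size. If $(L,\bar e)$ is admissible and
$L=\I_1\perp L_0$, we may take $e=(1,e_0)$ with $e_0\cdot e_0\equiv2\bmod 4$.
The pairs $(L_0,\bar e_0)$ are those of \cite[\S 4]{CT}, where about
$1.3\cdot10^9$ are found. The other admissible pairs yield the $72\,911$
lattices of \cite[Prop.~4.3]{CT}. By \eqref{eq:r429}, each of these has at most
$60\,353$ pairs $\pm v$ of norm $4$. So fewer than $4.5\cdot10^9$ further
admissible pairs take the place of the neighbor search.
\end{remark}

For a list that is already at hand, Theorem~\ref{thm:A} (iii) takes the
following form. Only vectors of norm $\leq 3$ appear in it, and these are
needed for $\BV$ anyway.

\begin{cor}
A subset $Y\subset\X_{29}$ containing all the classes $\I_1\perp L$ equals
$\X_{29}$ if, and only if,
\[
\sum_{U\in Y}
\frac{119\,770+7175\,\rr_1(U)+156\,\rr_2(U)-14\,\rr_3(U)}{|\OO(U)|}
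=2^{27}\sum_{L\in\X_{28}}\frac1{|\OO(L)|}.
\]
\end{cor}

\begin{proof}
By \eqref{eq:crit} and \eqref{eq:r429}, it suffices to show
${\rm c}(L)=2^{26}$ for $L\in\X_{28}$. A characteristic vector $\xi$ of $L$ has
norm $\equiv4\bmod 8$. In particular $0$ is not characteristic, so $2^{27}$
classes of $L/2L$ have odd norm. For $e$ of odd norm, $e\cdot\xi$ is odd, so
$(e+\xi)\cdot(e+\xi)\equiv e\cdot e+2\bmod 4$. Translation by $\xi$ thus
exchanges the classes of norm $1$ and $3$ modulo $4$.
\end{proof}

\section{Exceptional vectors and reflections}\label{sect:exc}

This section is independent of the previous two.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G\subset\OO(L)$ be generated by $-1$ and the reflections in the vectors of
norm $1$ or $2$. Let $\xi,\xi'\in\Exc L$ with $\xi'\neq\pm\xi$. By (F4), both
have norm $r$, and $a=(\xi+\xi')/2$ and $b=(\xi-\xi')/2$ are nonzero vectors of
$L$. They satisfy
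\begin{equation}\label{eq:ab}
a\cdot a+b\cdot b=r,\qquad a\cdot a-b\cdot b=\xi\cdot\xi'.
\end{equation}
By (F2) we have $\xi'={\rm s}_b(\xi)=-{\rm s}_a(\xi)$. If $r\leq5$, one of $a$
and $b$ has norm $\leq2$, so $\xi'\in G\xi$. This proves (i) and the first
assertion of (ii).

For the bound in (ii), write $\Exc L=\{\pm\xi_1,\dots,\pm\xi_m\}$ with $m$
minimal. We may assume $m\geq2$. As $\rr_1(L)=0$, both $a$ and $b$ have norm
$\geq 2$ in \eqref{eq:ab}, so $r=4$ or $5$. If $r=4$, both have norm $2$, and
the $\xi_i$ are pairwise orthogonal. If $r=5$, their norms are $2$ and $3$ in
some order. Choose the signs so that each $(\xi_i-\xi_1)/2$ has even norm. The
norm is additive modulo $2$, so for $i\neq j$ the vector $(\xi_i-\xi_j)/2$ has
even norm, hence norm $2$, and $\xi_i\cdot\xi_j=1$. The Gram matrix of the
$\xi_i$ then has determinant $4^{m-1}(m+4)\neq0$. In both cases the $\xi_i$ are
linearly independent, so $m\leq n$.

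Assume finally $r=6$. If $\xi'\notin G\xi$, then $a\cdot a=b\cdot b=3$. Given
$\xi_1,\xi_2,\xi_3$ in distinct $G$-orbits, the vectors $(\xi_1-\xi_2)/2$,
$(\xi_2-\xi_3)/2$ and $(\xi_3-\xi_1)/2$ would have odd norm and sum zero. This
is impossible, which proves (iii).
\end{proof}

\begin{remark}
Assume $r=5$ and $\rr_1(L)=0$. If $L$ has no root, then $G=\{\pm1\}$ and
$|\Exc L|=2$, as observed in rank $29$ in \cite{AC}. If $m=n$, then
$4^{n-1}(n+4)$ is the square of the index of $\sum\Z\xi_i$ in $L$, so $n+4$ is
a square. For $n=29$ we deduce $|\Exc L|\leq56$, which is the maximum found by
computer in \cite[Thm.~6.10]{CT}.
\end{remark}

We end with even lattices $M$, for which $M^\sharp/M$ carries the quadratic
form $x\cdot x/2\bmod\Z$. The next statement contains \cite[Prop.~7.7]{CT},
which is proved there from tables of embeddings of root systems.

\begin{prop}
Let $M$ be an even lattice of determinant $d\geq4$ such that
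$\OO(M)\to\OO(M^\sharp/M)$ is onto, and let $E$ be the set of vectors of norm
$1+1/d$ in $M^\sharp$. Then $\OO(M)$ has at most two orbits on $E$. If it has
two, then $d$ is odd and $M^\sharp$ has a vector of norm $4/d$.
\end{prop}

\begin{proof}
If $x\in E$ and $kx\in M$, then $k\,x\cdot x\in\Z$, so $d$ divides $k$. Each
element of $E$ thus generates $M^\sharp/M$. As they have the same norm, their
classes are conjugate under $\OO(M^\sharp/M)$, hence under $\OO(M)$. So all the
orbits on $E$ have representatives in one coset of $M$.

Let $x$ and $x'$ be two such representatives of distinct orbits, and set
$f=x+x'$. The vector $x-x'\in M$ is nonzero, of even norm $\leq4+4/d<6$, and it
is not a root by (F2). So it has norm $4$, whence
\[
x\cdot x'=1/d-1,\qquad f\cdot f=4/d.
\]
The sum of three such representatives would have norm $9/d-3<0$, so there are
at most two orbits. If $d$ were even, we would have
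$\frac d2f\equiv dx\equiv0\bmod M$. The reflection
${\rm s}_f(y)=y-(y\cdot f)\frac d2f$ would then preserve $M$, and
$x'=-{\rm s}_f(x)$ would be in the orbit of $x$.
\end{proof}

The one remaining case of \cite[Prop.~7.5]{CT} concerns the vectors of norm
$2/3$ in $M^\sharp$, for $M$ even of determinant $3$. Up to sign, any two of
them are congruent modulo $M$. Their difference then has even norm $\leq8/3$,
so it is zero or a root, and (F2) puts them in the same orbit.

\end{document}
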